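\documentclass{amsart}
\usepackage{amssymb}
\title{Kronecker-Weber plus epsilon via Gauss's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Gal}{Gal}
\newcommand{\ab}{{\mathrm{ab}}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DDD}{{\mathbf D}}
\newcommand{\abold}{{\mathbf a}}
\newcommand{\ebold}{{\mathbf e}}

\newtheorem*{Theorem}{Theorem}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{LittleProposition}[subsubsection]{Proposition}
\newtheorem{LittleLemma}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[subsubsection]{Remark}

\begin{document}

\begin{abstract}
Call a group \emph{almost abelian} when its commutators lie in its
center and have order at most $2$. Anderson showed that the maximal
almost abelian extension of $\QQ$ is obtained by adjoining all roots of
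unity, the fourth roots of the primes, and the square root of one
explicit sine-monomial for each pair of primes. We give a short proof
of this theorem and of the sharper Main Formula behind it. Modulo
squares, each sine-monomial is a product over the difference of two
half-systems. Its Galois conjugates are then read off from a Venn
diagram, and the decisive sign comes from Gauss's lemma.
\end{abstract}

\maketitle

\section{Introduction}

Call a group \emph{almost abelian} when its commutators lie in its
center and have order at most $2$. Inside $\CC$, let $\QQ^{\ab}$ and
$\QQ^{\ab+\epsilon}$ be the largest Galois extensions of $\QQ$ whose
groups are abelian and almost abelian, respectively. Denote these
groups by $G^{\ab}$ and $G^{\ab+\epsilon}$, and put
$$V:=H^0\left(G^{\ab},\QQ^{\ab\times}/\QQ^{\ab\times 2}\right).$$
One passes from $\QQ^{\ab}$ to $\QQ^{\ab+\epsilon}$ by extracting square
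roots of representatives of $V$. Anderson \cite{Anderson} found an
explicit basis of $V$. The aim of this paper is a simpler proof of his
theorem.

The statement requires some notation. For $0\neq x\in\QQ/\ZZ$ put
$$\ebold(x):=e^{2\pi i x},\qquad
\sin[x]:=|1-\ebold(x)|=|2\sin\pi x|\in\QQ^{\ab\times},$$
and extend $\sin$ multiplicatively to formal $\ZZ$-linear combinations
of the symbols $[x]$. Let $p<q$ be primes. For $2<p$ put
$$\abold_{pq}:=
\sum_{j=1}^{\frac{p-1}{2}}\left(\left[\frac{j}{p}\right]
-\sum_{k=0}^{\frac{q-1}{2}}\left[\frac{j+kp}{pq}\right]\right)
-\sum_{j=1}^{\frac{q-1}{2}}\left(\left[\frac{j}{q}\right]
-\sum_{k=0}^{\frac{p-1}{2}}\left[\frac{j+kq}{pq}\right]\right),$$
and for $2=p$ put
$$\abold_{pq}:=\left[\frac14\right]
-\sum_{k=0}^{\frac{q-1}{2}}\left[\frac{1+4k}{4q}\right]
-\sum_{j=1}^{\frac{q-1}{2}}\left(\left[\frac{j}{q}\right]
+\left[\frac{2j-1}{2q}\right]-\left[\frac{j}{2q}\right]
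-\left[\frac{2j-1}{4q}\right]\right).$$
Let $S$ consist of $-1$ and the primes. For $r\in S$ let
$e_r\in H^1(G^{\ab},\ZZ/2\ZZ)$ be the character giving the Galois
action on $\sqrt r$. Commutators in $G^{\ab+\epsilon}$ define an
injective homomorphism
$$\DDD:V\rightarrow\bigwedge^2H^1(G^{\ab},\ZZ/2\ZZ),$$
which is constructed in \S\ref{subsection:Definition}. We write
$\DDD(u)$ for its value on the class of $u$.

\begin{Theorem}[Anderson]
For all primes $\ell$ and $p<q$, the numbers $\sqrt\ell$ and
$\sin\abold_{pq}$ represent elements of $V$, and
\begin{align*}
\DDD(\sqrt\ell)&=e_{-1}\wedge e_\ell&&\text{\rm(Auxiliary Formula)},\\
\DDD(\sin\abold_{pq})&=e_p\wedge e_q&&\text{\rm(Main Formula)}.
\end{align*}
The map $\DDD$ is an isomorphism, these elements form a
$\ZZ/2\ZZ$-basis of $V$, and
$$\QQ^{\ab+\epsilon}=\QQ^{\ab}\left(
\left\{\sqrt[4]{\ell}\right\}_{\ell}\cup
\left\{\sqrt{\sin\abold_{pq}}\right\}_{p<q}\right).$$
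\end{Theorem}

The difficulty lies in the Main Formula, and our proof of it has two
steps. First we exhibit two half-systems $A$ and $B$ in a finite subset
of $\QQ/\ZZ$ such that $\sin\abold_{pq}$ agrees modulo squares with
$$u=\prod_{x\in A\setminus B}(1-\ebold(x)).$$
The Venn diagram of three half-systems gives a closed formula for a
square root of $u/\sigma u$, valid for every $\sigma\in G^{\ab}$
(\S\ref{subsection:Conjugation}). Second, in the coordinates furnished
by the Chinese remainder theorem, the part of that square root which
matters is a product over a rectangle. The one commutator to be
computed is then $-1$ raised to a count that is odd by Gauss's lemma
(\S\ref{section:Proof}). Beyond Galois and Kummer theory and the
basic facts about cyclotomic fields, we use only the Kronecker-Weber
theorem.

The elements $\abold_{pq}$ with $2<p$ were found by Das \cite{Das} in
his study of algebraic $\Gamma$-monomials. He also determined the
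Galois group in the case $(p,q)=(3,5)$. As Anderson points out, the
bijectivity of $\DDD$ can be deduced from Fr\"ohlich's theory
\cite{Frohlich}, but that theory does not supply the generators. The
fields so generated are studied further in \cite{YinZhang} and
\cite{BaeHuYin}.

The only earlier proof of the Main Formula known to us is Anderson's,
and we keep its outer frame. The map $\DDD$, the Log Wedge Formula, the
Auxiliary Formula, and the reduction to a single pair of automorphisms
by means of real square roots of $u/\sigma u$ are all due to him. We
reprove them here, working with commutators instead of $2$-cocycles.
What we replace is the core of the argument. In \cite{Anderson} the
square roots come from a calculus of lifting operators and a chain of
identities modeled on the double complex used by Das. The sign is
obtained by passing to a specially chosen lifting operator, computing
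in a group ring, and applying a $2$-adic parity rule. Here
Lemma~\ref{Lemma:Triangle} takes the place of those identities, and
Gauss's lemma takes the place of the computation. No change of
representative by a lifting operator is needed, and the cases $2<p$
and $2=p$ separate only in the last few lines.

Two of our devices are borrowed from proofs of quadratic reciprocity.
Half-systems modulo $pq$ are compared through the Chinese remainder
theorem in Rousseau's version \cite{Rousseau} of Gauss's fifth proof.
A sign is extracted from a rectangular product of sines in Eisenstein's
trigonometric proof \cite[Appendix to Ch.~I]{Serre}.

\section{Galois-theoretical background}

\subsection{Generators of $G^{\ab}$}
By the Kronecker-Weber theorem, $G^{\ab}$ is identified with
$\widehat{\ZZ}^\times$ by the rule $\sigma\ebold(x)=\ebold(\sigma x)$
for $x\in\QQ/\ZZ$. We have
$$\widehat{\ZZ}^\times=\{\pm1\}\times(1+4\ZZ_2)\times
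\prod_{\ell>2}\ZZ_\ell^\times,$$
with $\{\pm1\}$ embedded diagonally. Choose topological generators
$\sigma_{-1}$, $\sigma_2$ and $\sigma_\ell$ of the respective factors.
Thus $\sigma_{-1}$ is complex conjugation. For every prime $\ell$,
including $2$, the automorphism $\sigma_\ell$ fixes $i$ and all roots
of unity of order prime to $\ell$.

The $e_r$ form a basis of $H^1(G^{\ab},\ZZ/2\ZZ)$ by Kummer theory.
Since $\sqrt2=\ebold(1/8)+\ebold(-1/8)$, and since for odd $\ell$ the
field $\QQ(\ebold(1/\ell))$ contains $\sqrt{\ell}$ or $\sqrt{-\ell}$,
we have
$$e_r(\sigma_s)=\delta_{rs}\qquad(r,s\in S).$$

\subsection{Alternating forms}\label{subsection:Forms}
By a \emph{form} we mean a continuous alternating bimultiplicative map
$G^{\ab}\times G^{\ab}\rightarrow\{\pm1\}$. A form is determined by its
values at the pairs $(\sigma_r,\sigma_s)$ with $r<s$. It factors
through a finite quotient of $G^{\ab}$, so almost all of these values
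are $1$. Attach to $e\wedge e'$ the form
$$(\sigma,\tau)\mapsto(-1)^{e(\sigma)e'(\tau)-e(\tau)e'(\sigma)}.$$
Then $e_r\wedge e_s$ has value $-1$ at $(\sigma_r,\sigma_s)$ and $1$ at
the other pairs just mentioned. This identifies
$\bigwedge^2H^1(G^{\ab},\ZZ/2\ZZ)$, which has basis
$\{e_r\wedge e_s\}_{r<s}$, with the group of all forms.

\begin{Proposition}\label{Proposition:Kummer}
The field $\QQ^{\ab+\epsilon}$ is generated over $\QQ^{\ab}$ by the
square roots of the numbers representing elements of $V$.
\end{Proposition}
\begin{proof}
A number $u\in\QQ^{\ab\times}$ represents an element of $V$ exactly
when $\QQ^{\ab}(\sqrt u)$ is Galois over $\QQ$. In that case the
subgroup fixing $\QQ^{\ab}$ contains every commutator. It is normal of
order at most $2$, hence central. So $\sqrt u\in\QQ^{\ab+\epsilon}$.

Conversely, $G^\epsilon:=\Gal(\QQ^{\ab+\epsilon}/\QQ^{\ab})$ is
topologically generated by commutators, so it is central in
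$G^{\ab+\epsilon}$ and killed by $2$. Hence $\QQ^{\ab+\epsilon}$ is a
compositum of fields $\QQ^{\ab}(\sqrt u)$. Each of them is Galois over
$\QQ$, because central subgroups are normal.
\end{proof}

\section{The homomorphism $\DDD$}

\subsection{Definition}\label{subsection:Definition}
Let $u$ represent an element of $V$. Given $\sigma,\tau\in G^{\ab}$,
choose liftings $\tilde\sigma,\tilde\tau\in G^{\ab+\epsilon}$ and put
$$\langle\sigma,\tau\rangle_u:=
\frac{\tilde\sigma\tilde\tau\tilde\sigma^{-1}\tilde\tau^{-1}\sqrt u}
{\sqrt u}\in\{\pm1\}.$$
Because $G^\epsilon$ is central, this is independent of the liftings
and is a form in $(\sigma,\tau)$. We define $\DDD(u)$ to be this form.
It is multiplicative in $u$. It is trivial exactly when all commutators
fix $\sqrt u$, that is, when $\sqrt u\in\QQ^{\ab}$. So $\DDD$ is an
injective homomorphism on $V$.

\begin{Remark}
This is the map of \cite{Anderson}. There one pushes out the extension
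$G^{\ab+\epsilon}$ of $G^{\ab}$ along the Kummer character of $u$, and
writes the resulting class in $H^2(G^{\ab},\ZZ/2\ZZ)$ as a sum of cup
products modulo classes of abelian extensions. Now the extension with
$2$-cocycle $a$ has commutator form
$(-1)^{a(\sigma,\tau)-a(\tau,\sigma)}$. This is trivial for abelian
extensions and equals $e\wedge e'$ for $a=e\cup e'$. Hence the two
definitions agree.
\end{Remark}

\subsection{The Log Wedge Formula}
Suppose that $\sigma u=u/v_\sigma^2$ and $\tau u=u/v_\tau^2$ with
$v_\sigma,v_\tau\in\QQ^{\ab\times}$. Any liftings satisfy
$\tilde\sigma\sqrt u=\pm\sqrt u/v_\sigma$ and
$\tilde\tau\sqrt u=\pm\sqrt u/v_\tau$. Hence, with the same sign in
both equations,
$$\tilde\sigma\tilde\tau\sqrt u=\pm\frac{\sqrt u}{v_\sigma\cdot\sigma v_\tau},
\qquad
\tilde\tau\tilde\sigma\sqrt u=\pm\frac{\sqrt u}{v_\tau\cdot\tau v_\sigma}.$$
Dividing gives Anderson's Log Wedge Formula in the shape
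\begin{equation}\label{equation:LogWedge}
\langle\sigma,\tau\rangle_u=
\frac{\tau v_\sigma/v_\sigma}{\sigma v_\tau/v_\tau}.
\end{equation}

\subsection{The Auxiliary Formula}
The conjugates of $u=\sqrt\ell$ are $u$ and $u/i^2$, so $u$ represents
an element of $V$. We may take $v_{\sigma_\ell}=i$ and $v_{\sigma_r}=1$
for $r\neq\ell$. Among the generators only $\sigma_{-1}$ moves $i$. By
\eqref{equation:LogWedge}, therefore,
$\langle\sigma_r,\sigma_s\rangle_u=-1$ precisely when
$\{r,s\}=\{-1,\ell\}$. This says that
$\DDD(\sqrt\ell)=e_{-1}\wedge e_\ell$.

\section{Half-systems and the Conjugation Formula}

\subsection{Products over half-systems}

\subsubsection{}
For a finite set $Y$ of nonzero elements of $\QQ/\ZZ$ put
$$\xi(Y):=\prod_{x\in Y}(1-\ebold(x)),\qquad
\sin Y:=|\xi(Y)|=\prod_{x\in Y}\sin[x].$$
The ratio $\xi(Y)/\sin Y$ is a root of unity, and hence a square in
$\QQ^{\ab}$. Write $\ell^{-1}Y$ for the full preimage of $Y$ under
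multiplication by $\ell$ in $\QQ/\ZZ$. Then
$$\sigma\xi(Y)=\xi(\sigma Y),\qquad
\xi(Y)\xi(-Y)=\sin^2Y,\qquad
\xi(\ell^{-1}Y)=\xi(Y).$$
The last of these is the identity
$\prod_{\zeta^\ell=1}(1-\zeta t)=1-t^\ell$.

\subsubsection{}
A \emph{half-system} of a finite set $X\subset\QQ/\ZZ$ is a subset $A$
such that $X$ is the disjoint union of $A$ and $-A$. If $A$ and $B$ are
half-systems of $X$, then $B\setminus A=-(A\setminus B)$.

\begin{LittleLemma}\label{Lemma:Triangle}
Any three half-systems $A$, $B$, $C$ of $X$ satisfy
$$\xi(X)=\xi(A\setminus B)\,\xi(B\setminus C)\,\xi(C\setminus A)\,
\sin^2(A\cap B\cap C).$$
\end{LittleLemma}
\begin{proof}
A point lying in one or two of the sets $A$, $B$, $C$ lies in exactly
one of the three differences. The other points of $X$ lie in all three
sets or in none, and these make up $A\cap B\cap C$ and
$-(A\cap B\cap C)$.
\end{proof}

\subsection{The half-systems attached to a pair of primes}

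\subsubsection{}
From now on the primes $p<q$ are fixed. Put $N:=pq$ if $2<p$, and
$N:=4q$ if $2=p$. Put
$$X:=\left\{x\in\tfrac1N\ZZ/\ZZ\;\middle|\;2x\neq0\right\},\qquad
X_\ell:=\{x\in X\mid 2\ell x=0\}\quad(\ell=p,q).$$
If $2<p$, then $X_p$ and $X_q$ consist of the elements of order $p$
and of order $q$, respectively. If $2=p$, then $X_p=\{\pm1/4\}$, while
$X_q$ consists of the elements of order $q$ or $2q$. In both cases the
rest of $X$ consists of the elements of order $N$, and
$$X=X_p\sqcup p^{-1}X_q=X_q\sqcup q^{-1}X_p.$$
Let $H$ be the set of elements of $X$ represented in the interval
$(0,1/2)$, and put $H_\ell:=H\cap X_\ell$. The two decompositions of
$X$ give two half-systems
$$A:=H_p\sqcup p^{-1}H_q,\qquad B:=H_q\sqcup q^{-1}H_p.$$
We put
$$u:=\xi(A\setminus B).$$

\begin{LittleProposition}\label{Proposition:SameClass}
One has $\sin\abold_{pq}\equiv u\bmod\QQ^{\ab\times2}$.
\end{LittleProposition}
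\begin{proof}
We check that the terms written with a plus sign in the definition of
$\abold_{pq}$ enumerate $H\cap A$, and that those written with a minus
sign enumerate $H\cap B$. The elements of $H$ are the $x=n/N$ with
$0<n<N/2$.

Let $2<p$. Then $qx\in H_p$ exactly when $n=j+kp$ with
$1\leq j\leq(p-1)/2$, and the bounds on $n$ amount to
$0\leq k\leq(q-1)/2$. These $x$, together with the elements $j/q$ of
$H_q$, are the negative terms. Exchanging $p$ and $q$ gives the
positive terms.

Let $2=p$. Then $H_p=\{1/4\}$ and $H_q=\{m/2q\mid 0<m<q\}$. Further,
$2x\in H_q$ exactly when $n<q$, and $qx\in H_p$ exactly when
$n\equiv1\bmod4$. The positive terms are $1/4$ and those with $n=2j$ or
$n=2j-1$. The negative terms are those with $n=1+4k$, $m=2j$ or
$m=2j-1$. This completes the check.

After cancellation we find that
$$\sin\abold_{pq}=
\frac{\sin(H\cap(A\setminus B))}{\sin(H\cap(B\setminus A))}.$$
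Negating the set in the denominator turns it into
$(-H)\cap(A\setminus B)$ and leaves the denominator unchanged. So
modulo squares we have
$\sin\abold_{pq}\equiv\sin(A\setminus B)\equiv u$.
\end{proof}

\subsection{The Conjugation Formula}\label{subsection:Conjugation}
For $\sigma\in G^{\ab}$ the sets $\sigma A$ and $\sigma B$ are again
half-systems of $X$. Put
\begin{equation}\label{equation:v}
v_\sigma:=\frac{\sin(A\cap\sigma A\cap\sigma B)}
{\sin(A\cap B\cap\sigma B)}.
\end{equation}

\begin{LittleProposition}\label{Proposition:Conjugation}
For all $\sigma\in G^{\ab}$ one has $\sigma u=u/v_\sigma^2$. In
particular, $u$ and $\sin\abold_{pq}$ represent one and the same
element of $V$.
\end{LittleProposition}
\begin{proof}
Since $\sigma$ preserves $X_p$ and $X_q$, we have
$$A\setminus\sigma A=(H_p\setminus\sigma H_p)\sqcup
p^{-1}(H_q\setminus\sigma H_q),$$
and likewise for $B$ with $p$ and $q$ exchanged. Therefore
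$$\xi(A\setminus\sigma A)=
\xi(H_p\setminus\sigma H_p)\,\xi(H_q\setminus\sigma H_q)
=\xi(B\setminus\sigma B).$$
Lemma~\ref{Lemma:Triangle}, applied to $(A,B,\sigma B)$ and to
$(A,\sigma A,\sigma B)$, gives
\begin{align*}
\xi(X)&=u\cdot\xi(B\setminus\sigma B)\,\xi(\sigma B\setminus A)\,
\sin^2(A\cap B\cap\sigma B),\\
\xi(X)&=\sigma u\cdot\xi(A\setminus\sigma A)\,\xi(\sigma B\setminus A)\,
\sin^2(A\cap\sigma A\cap\sigma B).
\end{align*}
Divide one equation by the other.
\end{proof}

\section{Proof of the Main Formula}\label{section:Proof}

We must show that $\DDD(u)=e_p\wedge e_q$.

\subsection{Reductions}

\subsubsection{}
For $x=n/N\in X$ we have
\begin{equation}\label{equation:Sine}
\sin[x]=\pm i\left(\ebold(n/2N)-\ebold(-n/2N)\right).
\end{equation}
So every $v_\sigma$ is a real element of $\QQ(\ebold(1/4pq))$. Let
$r\in S\setminus\{p,q\}$. Then $\sigma_r$ fixes all real elements of
that field. Moreover $v_{\sigma_r}=1$. Indeed, the two intersections in
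\eqref{equation:v} are empty if $r=-1$, and they coincide if $r$ is
prime, because $\sigma_r$ then fixes $X$ pointwise. By
\eqref{equation:LogWedge} we get $\langle\sigma_r,\sigma_s\rangle_u=1$
for all $s\in S$. Thus, writing from here on
$$\sigma:=\sigma_p,\qquad\tau:=\sigma_q,$$
we have only to prove that $\langle\sigma,\tau\rangle_u=-1$.

\subsubsection{}
Let $Z$ be the set of elements of order $q$ in $\QQ/\ZZ$. An element of
order $N$ is uniquely a sum $a+b$ with $a\in X_p$ and $b\in Z$. Here
$\sigma$ fixes $b$ and $\tau$ fixes $a$. The multiple $p(a+b)$ depends
only on $b$, since $pa$ is always $0$ if $2<p$ and always $1/2$ if
$2=p$. The multiple $q(a+b)$ depends only on $a$. Hence there are
subsets $P\subset X_p$ and $Q\subset Z$ such that
$$a+b\in A\Leftrightarrow b\in Q,\qquad
a+b\in B\Leftrightarrow a\in P.$$
They are half-systems of $X_p$ and $Z$, because $A$ and $B$ are
half-systems of $X$. Put
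$$E:=\sigma P\setminus P,\qquad F:=Q\setminus\tau Q.$$

Gauss's lemma says that for an odd prime $\ell$, a half-system $R$ of
$(\ZZ/\ell\ZZ)^\times$ and $g\in(\ZZ/\ell\ZZ)^\times$, the number
$|gR\setminus R|=|R\setminus gR|$ is odd exactly when $g$ is a
nonsquare. (Comparing the products of the elements of $R$ and of $gR$
gives $g^{(\ell-1)/2}=(-1)^{|gR\setminus R|}$.) A primitive root is a
nonsquare. Therefore $|F|$ is odd, and so is $|E|$ if $2<p$.

\subsubsection{}
We evaluate \eqref{equation:v} at $\sigma$ and at $\tau$. The elements
of order $N$ in the intersections concerned form the following
rectangles, where $P+Q$ means $\{a+b\mid a\in P,\ b\in Q\}$:
$$\begin{array}{c|c|c}
&\text{numerator}&\text{denominator}\\ \hline
v_\sigma&\sigma P+Q&(P\cap\sigma P)+Q\\
v_\tau&P+(Q\cap\tau Q)&P+Q
\end{array}$$
Since $\sigma$ fixes $X_q$ pointwise, the factors indexed by $X_q$
cancel in $v_\sigma$. Similarly those indexed by $X_p$ cancel in
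$v_\tau$. It follows that
$$v_\sigma=c_p\sin(E+Q),\qquad v_\tau=c_q/\sin(P+F),$$
where $c_\ell$ is a monomial in the numbers $\sin[x]$ with
$x\in X_\ell$. By \eqref{equation:Sine} we have
$c_\ell\in\QQ(\ebold(1/4\ell))$, so $\tau c_p=c_p$ and
$\sigma c_q=c_q$. Formula \eqref{equation:LogWedge} now reads
\begin{equation}\label{equation:Rectangles}
\langle\sigma,\tau\rangle_u=
\frac{\tau\sin(E+Q)}{\sin(E+Q)}\cdot
\frac{\sigma\sin(P+F)}{\sin(P+F)}.
\end{equation}

\subsection{The case $2<p$}
Every $x\in X$ has a unique half $x/2$ of odd order in $\QQ/\ZZ$. Put
$$f(x):=i\left(\ebold(x/2)-\ebold(-x/2)\right)=\pm\sin[x],\qquad
f(Y):=\prod_{x\in Y}f(x).$$
The function $f$ is odd, and it commutes with $\sigma$ and $\tau$
because they fix $i$. We may replace $\sin$ by $f$ in
\eqref{equation:Rectangles}, as the signs cancel. Now $\tau Q$ arises
from $Q$ on replacing $F$ by $-F$, and $\sigma P$ arises from $P$ on
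replacing $-E$ by $E$. Hence
\begin{align*}
\langle\sigma,\tau\rangle_u
&=\frac{f(E+\tau Q)}{f(E+Q)}\cdot\frac{f(\sigma P+F)}{f(P+F)}\\
&=\frac{f(E-F)}{f(E+F)}\cdot\frac{f(E+F)}{f(-E+F)}
=(-1)^{|E|\,|F|}=-1.
\end{align*}

\subsection{The case $2=p$}
Here $P$ is a single point. It is fixed by $\sigma$, so $E$ is empty.
Since $\sigma\equiv1+4q\bmod 8q$, we have
$\sigma\ebold(1/8q)=-\ebold(1/8q)$. By \eqref{equation:Sine} it follows
that $\sigma\sin[x]=-\sin[x]$ for every $x$ of order $4q$. So
\eqref{equation:Rectangles} gives
$$\langle\sigma,\tau\rangle_u=(-1)^{|F|}=-1.$$
The Main Formula holds in both cases.

\subsection{Conclusion}
By the Auxiliary and Main Formulas, the injective map $\DDD$ carries
the classes of the numbers $\sqrt\ell$ and $\sin\abold_{pq}$
bijectively onto the basis $\{e_r\wedge e_s\}_{r<s}$ of
\S\ref{subsection:Forms}. Hence $\DDD$ is an isomorphism and these
classes form a basis of $V$. The description of $\QQ^{\ab+\epsilon}$
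follows from Proposition~\ref{Proposition:Kummer}, and the Theorem is
proved.\qed

\begin{Remark}
We illustrate with Das's example $(p,q)=(3,5)$. Write $n$ for $n/15$
and $s_n$ for $2\sin(\pi n/15)$. Then
$$A=\{1,2,5,6,7,11,12\},\qquad B=\{1,3,4,6,7,10,13\},$$
$$\sin\abold_{3\cdot5}=\frac{s_2s_5}{s_3s_4},\qquad u=s_2s_3s_4s_5.$$
Take $\sigma\equiv41$ and $\tau\equiv37\bmod60$. Formula
\eqref{equation:v} gives $v_\sigma=s_2s_4$ and $v_\tau=s_3/(s_1s_6)$.
One finds $\tau v_\sigma=-s_1s_2<0$ and
$\sigma v_\tau=s_3/(s_4s_6)>0$, in agreement with
$\langle\sigma,\tau\rangle_u=-1$.
\end{Remark}

\end{document}
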